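\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathpazo}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CSP}{\mathsf{CSP}}
\newcommand{\NRD}{\mathsf{NRD}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Index}{\mathsf{INDEX}}

\title{A Pigeonhole Proof that Non-Redundancy Characterizes\\ Streaming Decidability of CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a set of $k$-ary relations over the integers modulo $q$. In $\CSP(\Gamma)$, a constraint applies a relation of $\Gamma$ to $k$ variables, each shifted by a constant. Sharma and Velusamy (ESA 2026) proved that the memory needed to decide satisfiability in one pass over the constraints is the non-redundancy $\NRD_n(\Gamma)$, up to a factor $O(\log n)$. The difficult half is the lower bound. Earlier arguments build an instance that pins every variable up to some symmetry, and they need a structural result to control that symmetry.

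We give a complete proof that needs neither step. Both are replaced by one count: every assignment satisfies exactly $|R|$ of the $q^k$ shifts of a constraint with relation $R$, so any $|R|+1$ of these shifts are jointly unsatisfiable. The resulting gadget has fewer than $q^k$ constraints and touches only the variables of a single constraint.
\end{abstract}

\tableofcontents

\section{Introduction}

A constraint satisfaction problem (CSP) asks whether $n$ variables over a finite domain can be given values that meet a list of local conditions. We consider the version with shifts, which generalizes Boolean CSPs with negated variables. The domain is $[q]=\{0,\dots,q-1\}$ with addition modulo $q$, and a constraint requires a tuple $(x_{v_1}+\lambda_1,\dots,x_{v_k}+\lambda_k)$ to lie in a relation $R$ from a fixed language $\Gamma$. A streaming algorithm reads the constraints once and must then say whether they have a common solution.

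Vu~\cite{Vu24} showed that this takes $\Omega(n^k)$ bits for $k$-SAT, and Chou, Golovnev, Sudan, and Velusamy~\cite{CGSV24} gave an $\Omega(n)$ bound for general CSPs. Sharma and Velusamy~\cite{SV26} then settled the question for every language, up to a logarithmic factor. Their answer is the \emph{non-redundancy} $\NRD_n(\Gamma)$, the largest size of an $n$-variable instance in which no constraint follows from the others. This parameter goes back to Bessiere, Carbonnel, and Katsirelos~\cite{BCK20}, and it also controls the size of CSP sparsifiers~\cite{BG25}.

\begin{theorem}[Main result of \cite{SV26}]\label{thm:main}
Let $\Gamma$ be any set of $k$-ary relations over $[q]$, and let $n\ge 2$. For deciding in a single pass whether an $n$-variable instance of $\CSP(\Gamma)$ is satisfiable,
\begin{enumerate}[label=(\alph*)]
\item some deterministic algorithm uses $O_{q,k}(\NRD_n(\Gamma)\log n)$ bits of space, and
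\item every randomized algorithm uses at least $\NRD_n(\Gamma)/13$ bits of space.
\end{enumerate}
\end{theorem}

Our contribution is a simpler proof of this theorem. Part (a) is a short greedy argument, which we take from~\cite{SV26}. Part (b) is a reduction from the communication problem $\Index$, and its whole difficulty is to find a suitable gadget. We obtain the gadget from the pigeonhole principle, in Lemma~\ref{lem:gadget}.

We know of two earlier constructions of such a gadget. The original one~\cite{SV26} orders the assignments by the families of instances they satisfy. It proves that this preorder is symmetric, using a bijection between those families. It then realizes each equivalence class as the solution set of an instance, assembled from one separating instance for each assignment outside the class. The second construction is due to Brakensiek, Putterman, Sharma, and Velusamy~\cite{BPSV26}, who treat the more general setting without shifts. They pass to the core of the language, add an auxiliary variable for each domain element, and pin all the variables up to an automorphism of the core. Our proof uses no equivalence classes, cores, automorphisms, or auxiliary variables.

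Two earlier ideas are close to ours. Vu's lower bound~\cite{Vu24} uses the fact that the $2^k$ clauses on $k$ given variables cannot all hold, which is Lemma~\ref{lem:gadget} for the relation OR. The symmetry proof in~\cite{SV26} uses translations to show that all assignments satisfy equally many instances. We make a count of this kind among the shifts of \emph{one} constraint. There it is a familiar triviality, and it yields the gadget at once.

Sharma and Velusamy also prove a companion theorem for Boolean CSPs without shifts. It is not needed for Theorem~\ref{thm:main}, but we include a short proof so that both of their characterizations are covered.

\subsection{Technical overview}

\paragraph{Upper bound.} Store the incoming constraints, and throw away any that follows from the other stored ones. What remains is non-redundant and therefore small.

\paragraph{Lower bound.} As in~\cite{SV26}, fix a largest non-redundant instance. Alice streams a subset of its constraints, and Bob wants to learn whether a particular constraint $C$ is among them. He knows a \emph{witness} $a$, an assignment that violates $C$ and satisfies the rest of the instance. The earlier proofs have Bob force the variables to equal $a$, up to symmetry. This is more than he needs. Any constraints that \emph{hold at $a$ and contradict $C$} will do.

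Bob simply appends the shifts of $C$ that $a$ satisfies. If $R$ is the relation of $C$, there are $|R|$ of them. Together with $C$ they make $|R|+1$ shifts, which is one more than any assignment can satisfy.

For example, let $R=\{100,010,001\}$ and $C=R(x,y,z)$, and suppose that $a$ sets $x=y=z=0$. Bob appends
\[
R(\neg x,y,z),\qquad R(x,\neg y,z),\qquad R(x,y,\neg z).
\]
All three hold at $a$. Every assignment satisfies exactly three of the eight ways of negating arguments of $C$, so none satisfies these three and $C$ as well.

\subsection{Organization}
Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:upper} proves the upper bounds. Section~\ref{sec:general} contains the counting lemma and finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:positive} deals with Boolean CSPs without shifts.

\section{Preliminaries and notation}\label{sec:prelims}

\subsection{Constraint languages and instances}
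Fix $q\ge2$ and $k\ge1$. A \emph{constraint language} $\Gamma$ is a set of relations $R\subseteq[q]^k$. A \emph{scope} is a tuple $v\in\{1,\dots,n\}^k$, and for an assignment $a\in[q]^n$ we put $a_v=(a_{v_1},\dots,a_{v_k})$. A \emph{constraint} $R(x_v+\lambda)$ is given by a relation $R\in\Gamma$, a scope $v$, and a vector $\lambda\in[q]^k$. It is satisfied by $a$ when $a_v+\lambda\in R$. Its \emph{shifts} are the $q^k$ constraints $R(x_v+\mu)$ with $\mu\in[q]^k$.\footnote{Each position has its own shift, even if a variable is repeated. One could instead require a repeated variable to carry a single shift. In that case, view the constraint as a relation on its distinct variables and apply Lemma~\ref{lem:gadget} to that relation. Nothing else changes.} An \emph{instance} $I$ is a set of constraints, and $\Sat(I)$ is the set of assignments satisfying all of them.

\paragraph{Positive CSPs.} A constraint is \emph{positive} if $\lambda=0$, and \emph{positive $\CSP(\Gamma)$} permits only such constraints. The language is \emph{constant-satisfiable} if some tuple $(c,\dots,c)$ belongs to all of its relations.

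\subsection{Redundancy and witnesses}
A \emph{witness} for $C\in I$ is an assignment that satisfies $I\setminus\{C\}$ and violates $C$. If $C$ has no witness, it is \emph{redundant}, and removing it leaves $\Sat(I)$ unchanged. An instance is \emph{non-redundant} if each of its constraints has a witness. We write $\NRD_n(\Gamma)$ for the largest size of a non-redundant instance on $n$ variables, and $\NRD^+_n(\Gamma)$ for the same maximum over positive instances.

\subsection{Streaming algorithms}
The input is a sequence of constraints, possibly with repetitions, and it is read once. An algorithm uses $S$ bits of space if its state is always a string in $\{0,1\}^S$. Running time is unrestricted. For each input, a randomized algorithm has to answer correctly with probability at least $2/3$.

\section{Main Results and Upper Bounds}\label{sec:upper}

Besides Theorem~\ref{thm:main}, we prove the following companion result. The assumption that the relations are non-empty is a standing convention in~\cite{SV26}.

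\begin{theorem}[\cite{SV26}]\label{thm:positive}
Let $\Gamma$ be a set of non-empty $k$-ary Boolean relations that is not constant-satisfiable. For deciding satisfiability of positive $\CSP(\Gamma)$ in a single pass,
\begin{enumerate}[label=(\alph*)]
\item some deterministic algorithm uses $O_k(\NRD^+_n(\Gamma)\log n)$ bits of space, and
\item every randomized algorithm uses $\Omega(\NRD^+_n(\Gamma))$ bits of space.
\end{enumerate}
\end{theorem}

Both upper bounds come from the algorithm of~\cite{SV26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:positive}(a)]
Let $m=\NRD_n(\Gamma)$, or $m=\NRD_n^+(\Gamma)$ in the positive case. If $m=0$, no constraint can be violated and the answer is always yes. Otherwise, keep an instance $K$, initially empty. Add each arriving constraint to $K$, and then delete redundant constraints one at a time until none is left. Deletions preserve $\Sat(K)$, so this is always the solution set of the constraints read so far. At the end, report whether it is non-empty.

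Before each arrival $K$ is non-redundant, so $|K|\le m+1$ at all times. A constraint takes $O_{q,k}(\log n)$ bits to write down. Redundancy and satisfiability are tested by running through all assignments to the at most $k(m+1)$ variables occurring in $K$. The total space is $O_{q,k}(m\log n)$.
\end{proof}

\section{Lower Bounds}

In $\Index_m$, Alice holds $z\in\{0,1\}^m$ and Bob holds $i\in\{1,\dots,m\}$. Alice sends one message, from which Bob must determine $z_i$. The following bound is classical~\cite{Abl96,KNR99}. We recall the usual entropy proof (see, e.g.,~\cite{Nay99}) to keep the paper self-contained.

\begin{lemma}\label{lem:index}
If a public-coin protocol for $\Index_m$ sends $S$ bits and errs with probability at most $1/3$ on each input, then $S\ge m/13$.
\end{lemma}

\begin{proof}
Let Alice's input $Z$ be uniform, let $M$ be her message, and let $W$ be the coins. Fano's inequality gives $H(Z_i\mid M,W)\le h(1/3)$ for each $i$, where $h$ is the binary entropy function. Hence
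$m=H(Z\mid W)\le H(M)+\sum_i H(Z_i\mid M,W)\le S+h(1/3)\,m$, and $1-h(1/3)>1/13$.
\end{proof}

\subsection{General CSPs}\label{sec:general}

\begin{lemma}[Counting lemma]\label{lem:gadget}
Suppose that the assignment $a$ violates the constraint $C$. Let $N(C,a)$ be the set of shifts of $C$ that $a$ satisfies. Then $N(C,a)\cup\{C\}$ is unsatisfiable.
\end{lemma}

\begin{proof}
Write $C=R(x_v+\lambda)$. An assignment $b$ satisfies $R(x_v+\mu)$ if and only if $\mu\in R-b_v$. So every assignment satisfies exactly $|R|$ shifts of $C$. In particular $|N(C,a)|=|R|$. Since $C\notin N(C,a)$, the instance $N(C,a)\cup\{C\}$ consists of $|R|+1$ shifts of $C$, and no assignment satisfies that many.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $m=\NRD_n(\Gamma)$. Fix a non-redundant instance $\{C_1,\dots,C_m\}$ and a witness $a^i$ for each $C_i$. An $S$-bit streaming algorithm gives the following protocol for $\Index_m$. Alice runs it on $I_z=\{C_j: z_j=1\}$ and sends its state. Bob continues the run on $N(C_i,a^i)$.
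\begin{itemize}
\item If $z_i=0$, then $a^i$ satisfies both $I_z$ and $N(C_i,a^i)$, so the stream is satisfiable.
\item If $z_i=1$, then the stream contains $N(C_i,a^i)\cup\{C_i\}$, so it is unsatisfiable by Lemma~\ref{lem:gadget}.
\end{itemize}
The algorithm's answer therefore gives Bob $z_i$ with probability at least $2/3$. By Lemma~\ref{lem:index}, $S\ge m/13$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The Equivalence Class Theorem of~\cite{SV26}, which we did not use, now follows as a corollary. Let $P_a$ be the set of all constraints satisfied by $a$, and let $b$ satisfy $P_a$. If $a$ violates $C$, then $b$ satisfies $N(C,a)\subseteq P_a$ and so violates $C$ too. Thus $\Sat(P_a)$ consists of exactly those assignments that satisfy the same constraints as $a$.
\end{remark}

\subsection{Positive Boolean CSPs}\label{sec:positive}

Without shifts the count is unavailable, but Bob can still work on a bounded set of variables. We claim no new idea here. The next lemma is a local, two-element version of the endomorphism argument of~\cite{BPSV26}, and the treatment of constant witnesses follows~\cite{SV26}.

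\begin{lemma}\label{lem:positive}
Let $\Gamma$ be as in Theorem~\ref{thm:positive}, and let $a\in\{0,1\}^n$ be a non-constant assignment that violates a positive constraint $C$. Then $a$ satisfies a positive instance $N$ for which $N\cup\{C\}$ is unsatisfiable.
\end{lemma}

\begin{proof}
Let $V$ consist of the variables of $C$, with one more added if necessary so that $a$ takes both values on $V$. Let $N$ be the set of positive constraints on $V$ that $a$ satisfies, and suppose that $b$ satisfies $N$.

Take any $x_i,x_j\in V$ with $a_i=0$ and $a_j=1$, and set $f(0)=b_i$ and $f(1)=b_j$. Given $t\in R\in\Gamma$, writing $x_i$ for each $0$ of $t$ and $x_j$ for each $1$ produces an $R$-constraint in $N$. Since $b$ satisfies it, $f(t)\in R$. So $f$ maps each relation into itself. The relations are non-empty and share no constant tuple, so $f$ is not constant.

Hence $b_i\ne b_j$ for every such pair, which means that on $V$ the assignment $b$ equals $a$ or its complement. Accordingly $f$ is the identity or negation, and in both cases $a=f\circ b$ on $V$. If $b$ satisfied $C$, then so would $a$.
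\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(b)]
Take a positive non-redundant instance of size $m=\NRD_n^+(\Gamma)$ and choose a witness for each constraint. Distinct constraints have distinct witnesses, so at most two of the chosen witnesses are constant. Discard their constraints and run the protocol of Section~\ref{sec:general} on the rest, with Bob's instance supplied by Lemma~\ref{lem:positive}. This gives $S\ge(m-2)/13$. Finally, $\Gamma$ contains a relation that is neither empty nor full, and applying it to disjoint $k$-tuples of distinct variables shows that $m\ge\lfloor n/k\rfloor$. Hence $S=\Omega(m)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:positive} also holds with $\NRD_n$ in place of $\NRD_n^+$, because $3^{-k}\,\NRD_n(\Gamma)\le\NRD_n^+(\Gamma)\le\NRD_n(\Gamma)$ for Boolean $\Gamma$ and $n\ge2k$. For the first inequality, take a largest non-redundant instance and treat its $2n$ literals as separate variables. The result is positive and still non-redundant. Keep a random set of $n$ of the new variables, together with the constraints inside it. Each constraint survives with probability at least $\prod_{j=0}^{k-1}\frac{n-j}{2n-j}\ge3^{-k}$.
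\end{remark}

\section{Conclusion}

The lower bound in Theorem~\ref{thm:main} needs only a way to contradict one constraint while staying consistent with its witness, and the shifts of that constraint provide one. The only property of modular addition we used is that $\mu\mapsto c+\mu$ is a bijection for each $c$. The proof therefore works equally well when the shifts come from any finite group or Latin square.

The count does depend on having shifts. It does not recover the theorem of~\cite{BPSV26} for positive CSPs over larger domains, where the right parameter is the non-redundancy of the core. It also leaves the logarithmic gap between the two bounds as it was.

\end{document}
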